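\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}

\title{Original energy laws of implicit-explicit Runge--Kutta methods for Hamiltonian and weakly damped equations: every order, and a sharp order barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linearly stabilized Runge--Kutta methods can dissipate the original energy of gradient flows. The known proofs need a dissipation that is quadratic in the increments, and this is not available to a high-order method for a Hamiltonian equation. We construct implicit-explicit Runge--Kutta methods of every order that never increase the original energy of semilinear Schr\"odinger, Korteweg--de Vries and wave type equations with coercive subcritical polynomial potentials. These include the three-dimensional defocusing cubic Schr\"odinger equation and the modified phase field crystal equation with any damping, zero included. The result holds for large finite-energy data, all step sizes and all times. The tableau depends only on the order, and only linear problems with constant coefficients are solved. Beyond order two the methods have diagonal coefficients of both signs. This cannot be avoided: for the cubic Schr\"odinger equation, an unconditional energy law limits methods with nonnegative diagonal, and explicit exponential Runge--Kutta methods, to order two for every choice of the stabilization parameter. The main tool is a bound for the energy defect, obtained by rooting each of its trees at a centroid.
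\end{abstract}

\section{Introduction}

We construct implicit-explicit Runge--Kutta (IERK) methods of every order that obey the original energy law of conservative and weakly damped semilinear equations. On a flat torus $\Omega$ of dimension $d$, consider the potential energy
\begin{equation}\label{eq:P}
 P[\phi]:=\int_\Omega\Big[\tfrac12\,\phi\cdot A\phi+F(\phi)\Big]\,\mathrm{d}x .
\end{equation}
Here $A$ is a Fourier multiplier with an even symbol $A(\xi)\ge0$, and $1+A(\xi)$ is comparable to $\ip{\xi}^{2\sigma}$ for some $\sigma\ge1$, where $\ip\xi:=(1+|\xi|^2)^{1/2}$. The potential $F$ is a real polynomial of degree $N\ge2$, and $f:=\nabla F$. We treat three classes of models, each with an index $m\in\{0,1\}$.
\begin{itemize}
\item[(M1)] Schr\"odinger type equations $\partial_t\phi=-\ii\,[A\phi+f(\phi)]$, where $\phi$ takes values in $\mathbb C=\mathbb R^2$ and $m=0$.
\item[(M2)] Korteweg--de Vries (KdV) type equations $\partial_t\phi=-\partial_x[A\phi+f(\phi)]$, where $d=1$, $\phi$ is real and $m=1$.
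\item[(M3)] Wave type equations $\partial_t^2\phi+\gamma\partial_t\phi=-M[A\phi+f(\phi)]$, where $\phi$ is real, $\gamma\ge0$ and $M=(-\Delta)^m$.
\end{itemize}
If $m=1$, the mean of $\phi$ is conserved, provided that in (M3) the initial velocity has mean zero. We assume this, and we shift $\phi$ so that its mean is zero. Throughout, the potential is coercive and subcritical: for some $c_F,C_F>0$,
\begin{equation}\label{eq:ass}
 F(\phi)\ge c_F|\phi|^2-C_F,\qquad N(d-2\sigma)<2d\ \text{ if } m=0,\qquad 2\sigma>d\ \text{ if } m=1 .
\end{equation}
This covers the defocusing cubic Schr\"odinger and Klein--Gordon equations for $d\le3$ and the defocusing modified KdV equation. With $m=1$ and $A=(I+\Delta)^2$ in (M3), it also covers the modified phase field crystal (MPFC) equation \cite{SHP} for $d\le3$.

In (M1) and (M2) we put $u:=\phi$, $E[u]:=P[\phi]$ and $\gamma:=0$. In (M3) we put $u:=(\phi,v)$ with $v=\partial_t\phi$, and $E[u]:=P[\phi]+\frac12\|M^{-1/2}v\|_{L^2}^2$. Smooth solutions satisfy the original energy law
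\begin{equation}\label{eq:law}
 \frac{\mathrm dE}{\mathrm dt}\le0,\qquad\text{with equality if }\gamma=0 .
\end{equation}

We use the standard linear stabilization. With $\kappa\ge0$ and $L:=A+\kappa$, split $A\phi+f(\phi)$ into $L\phi$ and $f(\phi)-\kappa\phi$. Each model becomes
\begin{equation}\label{eq:split}
 \partial_tu=-Ju+g(u),\qquad\text{where}\quad J=\ii L,\quad J=\partial_xL,\quad J(\phi,v)=(-v,ML\phi)
\end{equation}
in (M1), (M2), (M3), respectively, and $g$ collects the remaining terms. By an IERK method \cite{ARS} we mean
\begin{equation}\label{eq:IERK}
 U_i=u^n-\tau\sum_{j\le i}a_{ij}JU_j+\tau\sum_{j<i}\hat a_{ij}\,g(U_j)\quad(1\le i\le\bar s),\qquad u^{n+1}=U_{\bar s},
\end{equation}
with real coefficients and the usual row-sum condition $\sum_ja_{ij}=\sum_j\hat a_{ij}$, under which all stages preserve steady states. Methods with separate weights are included by appending a stage with zero diagonal coefficient. The order always means the classical order for systems \eqref{eq:split} with linear $J$ and smooth $g$.

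For gradient flows, original energy laws of such methods have been studied in depth. Sufficient conditions on the coefficients, together with third-order examples, were given for IERK methods by Fu, Tang and Yang \cite{FTY} and for exponential Runge--Kutta methods by Fu, Shen and Yang \cite{FSY}, assuming that $f$ is globally Lipschitz. For phase field crystal models, this assumption was removed by Li, Qiao, Wang and Zheng \cite{LQWZ} and by Wang, Zhao and Liao \cite{WZL}. They use an induction in which the energy bound controls the next stages, and the stage bounds restore the energy law. We use the same induction. More recently, Li, Niu and Yang \cite{LNY} proved unconditional results for IERK methods for these models, and Quan, Zheng and Zhou \cite{QZZ} treated unstabilized exponential methods under a step-size restriction.

In this theory, the error of the explicit term is absorbed by a dissipation that is quadratic in the increments. When $\gamma=0$ there is no such margin. A method of order $p$ can lose only $O(\tau^{p+1})$ of energy per step on a smooth solution, whereas a Lipschitz estimate of the explicit term leaves an error of size $O(\tau^2)$. Indeed, standard exponential integrators can be unstable on non-diffusive equations \cite{BM}.

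Other devices are therefore used for Hamiltonian equations. Energy-preserving collocation \cite{Ha} is fully implicit. Polarization \cite{DO} gives linearly implicit schemes that preserve a modified energy. Relaxation \cite{RSDPK} and Lagrange multiplier methods, including the recent schemes of Bo and Wang \cite{BW} and of Li, Li, Shang and Xu \cite{LLSX}, control the original energy through an additional nonlinear algebraic equation, which must have a suitable root at each step. Long-time results for splitting methods typically need small data or conditions on the step size \cite{Faou}. For the MPFC equation there are nonlinear convex splitting schemes \cite{WW} and linear auxiliary variable schemes with a modified energy \cite{LS}.

The work closest to ours is that of Sun and Shu \cite{SS}. They showed that a fixed superviscosity of the size of the truncation error makes explicit Runge--Kutta methods norm non-increasing for linear problems, under a CFL condition. They note that their analysis does not extend to nonlinear problems, and for these they adapt the viscosity to the computed solution.

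\emph{The question that remains is whether a high-order Runge--Kutta method with fixed coefficients and explicit nonlinearity can obey the original energy law when the equation supplies no dissipation.} To our knowledge, no such method of order three or higher was known for the models above. Our main results answer this question.

\begin{theorem}\label{thm:main}
For every $p\ge1$ there is an IERK method \eqref{eq:IERK} of order at least $p$, with coefficients depending only on $p$, that has the following property. For each model (M1)--(M3) satisfying \eqref{eq:ass} and each $E_0\in\mathbb R$, there is $\kappa_0$ such that, if $\kappa\ge\kappa_0$ and $E[u^0]\le E_0$, then
\[
 E[u^{n+1}]\le E[u^n]\qquad\text{for all $n\ge0$ and all step sizes $\tau_n>0$.}
\]
Equality holds only if $u^n$ is a steady state, and $\|\phi^n\|_{H^\sigma}$ is bounded independently of $n$, $\kappa$ and the step sizes. The same is true, with the same $\kappa_0$, for every Fourier--Galerkin discretization. For $p\le2$ one can take all $a_{ii}\ge0$.
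\end{theorem}

For $p\ge3$ our methods have diagonal coefficients of both signs. The stages are still uniquely solvable for every $\tau$, since $J$ is skew-adjoint in the energy inner product. The second result shows that the negative coefficients are necessary.

\begin{theorem}\label{thm:barrier}
Apply an IERK method \eqref{eq:IERK} with all $a_{ii}\ge0$, or an explicit exponential Runge--Kutta method, to $\ii\partial_t\phi=-\partial_x^2\phi+|\phi|^2\phi$ on the circle in the form \eqref{eq:split}. Suppose that for some $\kappa\ge0$ and $\delta>0$ one has $E[u^1]\le E[u^0]$ for all $\tau>0$ and all constant data with $|u^0|\le\delta$. Then the order of the method is at most two.
\end{theorem}

Section~\ref{sec:frame} proves the energy law for explicit Runge--Kutta methods whose vector field is multiplied by an admissible rational filter, and then proves their convergence. Section~\ref{sec:filters} exhibits the filters, which completes the proof of Theorem~\ref{thm:main}, and proves Theorem~\ref{thm:barrier}. The last section describes the limits of the results.

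\section{A framework for energy stability without dissipation}\label{sec:frame}

\subsection{Spatial approximation}

Let $\Gamma_0$ be the lattice of wave vectors of $\Omega$ and let $\Gamma_1:=\Gamma_0\setminus\{0\}$. Fix a set $\mathcal K=-\mathcal K\subset\Gamma_m$, let $\Pi$ be the $L^2$ projection onto the functions with spectrum in $\mathcal K$, and replace $f$ by $\Pi f$ in the equations. A finite $\mathcal K$ gives a Fourier--Galerkin method, and $\mathcal K=\Gamma_m$ gives the undiscretized equation.

In this section $\kappa\ge1$ and $\|\phi\|_\kappa:=\|L^{1/2}\phi\|_{L^2}$. Let $V$ be the real Hilbert space of states with spectrum in $\mathcal K$, with inner product $\ip{\cdot,\cdot}$ and norm
\[
 \|u\|^2:=\|\phi\|_\kappa^2\ \text{ in (M1), (M2)},\qquad \|u\|^2:=\|\phi\|_\kappa^2+\|M^{-1/2}v\|_{L^2}^2\ \text{ in (M3)}.
\]
By \eqref{eq:ass} and the Sobolev embedding, $E$ is a continuous polynomial on $V$. Its gradient $G:V\to V$ is
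\[
 G(u)=L^{-1}[A\phi+\Pi f(\phi)]\quad\text{or}\quad G(u)=\big(L^{-1}[A\phi+\Pi f(\phi)],\,v\big),
\]
respectively. Put $D:=0$ in (M1), (M2) and $D(\phi,v):=(0,\gamma v)$ in (M3). Then \eqref{eq:split} reads
\begin{equation}\label{eq:abstract}
 \partial_tu=-Ju+g(u)=-(J+D)G(u).
\end{equation}
The operator $J$ is skew-adjoint on $V$ and $J^2=-S^2$, where $S$ is the scalar multiplier
\[
 S(\xi):=|\xi|^m(A(\xi)+\kappa)^r,\qquad r=1\text{ in (M1), (M2)},\quad r=\tfrac12\text{ in (M3)}.
\]
The operator $D$ commutes with $S$, and $0\le D\le\gamma I$.

By coercivity, there is $R$, depending on $E_0$ but not on $\kappa$ or $\mathcal K$, such that
\begin{equation}\label{eq:R}
 E[u]\le E_0\quad\Longrightarrow\quad\|\phi\|_{H^\sigma}+\|M^{-1/2}v\|_{L^2}\le R,
\end{equation}
where the second term is present only in (M3). Up to the end of Section~\ref{sec:B}, the constants $c,C>0$ may depend on $\Omega$, $A$, $F$, $R$ and the integer $q$ introduced next. They never depend on $\tau$, $\kappa$ or $\mathcal K$.

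\subsection{Preliminary lemmas and a filtered form}

Let $q\ge1$ be an integer and $\zeta(x):=|x|/\sqrt{1+x^2}$. An \emph{admissible filter of index $q$} is a rational function $\chi$ with real coefficients that vanishes at infinity, has no poles other than $\pm1$, and satisfies, for all real $x$,
\begin{equation}\label{eq:filter}
 \re\big[\ii x\chi(\ii x)\big]\ge\zeta(x)^{2q},\qquad |x\chi(\ii x)|\le(q+1)\zeta(x),\qquad|1-\chi(\ii x)|\le\zeta(x)^q .
\end{equation}
Take any explicit $s$-stage Runge--Kutta method of order at least $2q-1$, with coefficients $\alpha_{ij}$ and weights $\alpha_{s+1,j}$. For a parameter $\eta>0$, consider
\begin{equation}\label{eq:scheme}
\begin{gathered}
 U_i=u^n-\sum_{j<i}\alpha_{ij}\,TG(U_j)\quad(1\le i\le s+1),\qquad u^{n+1}=U_{s+1},\\
 T:=\tau\,\chi(\tau J/\eta)\,(J+D).
\end{gathered}
\end{equation}
Multiplying the vector field by a rational approximation of the identity is the device of Bassenne, Fu and Mani \cite{BFM}. The first inequality in \eqref{eq:filter} supplies a superviscosity as in \cite{SS}.

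\begin{lemma}\label{lem:IERK}
The scheme \eqref{eq:scheme} is an IERK method \eqref{eq:IERK} whose coefficients depend only on $(\alpha_{ij})$, $\chi$ and $\eta$. Its diagonal coefficients lie in $\{0,\pm1/\eta\}$, and they are nonnegative if $\chi$ has no pole at $1$. If $\chi(z)=1+O(z^p)$ with $p\le2q-1$, its order is at least $p$.
\end{lemma}

\begin{proof}
Write $\chi(z)=\sum_{\pm}\sum_{k\ge1}c_k^\pm(1\pm z)^{-k}$, a finite sum with real coefficients. For each pole and each $j$, introduce the stages
\[
 W_{j,k}^\pm:=u^n+(I\pm\tau J/\eta)^{-k}\,\tau\big[-JU_j+g(U_j)\big],
\]
with $k$ running from $1$ to the order of the pole. Since $U_1=u^n$, telescoping gives
\[
 W_{j,k}^\pm=u^n+\tau\big[-JU_j+g(U_j)\big]\mp\frac\tau\eta\sum_{l=1}^k\big(JW_{j,l}^\pm-JU_1\big).
\]
This has the form \eqref{eq:IERK}, with diagonal coefficient $\pm1/\eta$ and equal row sums. By \eqref{eq:abstract},
\[
 U_i=u^n+\sum_{j<i}\alpha_{ij}\sum_{\pm,k}c_k^\pm\,(W_{j,k}^\pm-u^n),
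\]
which then has that form with diagonal coefficient zero. Finally, for a fixed system of ordinary differential equations, replacing $\chi$ by $1$ changes one step by $O(\tau^{p+1})$.
\end{proof}

We measure the numerical dissipation with the multiplier $Z:=\zeta(\tau S/\eta)$. It is self-adjoint and injective, and $0\le Z\le I$.

\begin{lemma}\label{lem:T}
Assume that $S(\xi)\ge2^{q+1}(q+1)\gamma$ on $\Gamma_m$, and put $\theta:=2(q+1)\eta$. Then $T$ and $T^*$ commute with $Z$, and for all $b\in V$,
\begin{equation}\label{eq:T}
 \max\{\|Tb\|,\|T^*b\|\}\le\theta\|Zb\|,\qquad \ip{Tb,b}\ge\tfrac\eta2\|Z^qb\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The eigenspaces of $S$ are orthogonal and invariant under $J$ and $D$, so we may work on one of them. Put $x=\tau S/\eta$, $\zeta=\zeta(x)$ and $\chi=\chi(\tau J/\eta)$. The operator $J/S$ is skew-adjoint with square $-I$, so it acts like multiplication by $\ii$. Hence \eqref{eq:filter} gives
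\[
 \|\tau\chi J\|\le(q+1)\eta\zeta,\qquad\ip{\tau\chi Jb,b}\ge\eta\zeta^{2q}\|b\|^2,\qquad\|\tau\chi D\|\le\frac\gamma S(q+1)\eta\zeta\le2^{-q-1}\eta\zeta .
\]
This proves the first bound in \eqref{eq:T}. It also proves the second when $x\ge1$, since then $\zeta^{2q}\ge2^{-q}$. If $x\le1$, then $\tau\gamma\le\eta\gamma/S\le\eta$. Using $\|Db\|^2\le\gamma\ip{Db,b}$ and Young's inequality, we find
\[
 \ip{\tau\chi Db,b}\ge\tau\big(\ip{Db,b}-\zeta^q\|Db\|\|b\|\big)\ge-\tfrac14\tau\gamma\zeta^{2q}\|b\|^2\ge-\tfrac\eta4\zeta^{2q}\|b\|^2 . \qedhere
\]
\end{proof}

By \eqref{eq:ass} we can fix $\varrho\in[0,\sigma)$ such that $H^\varrho\subset L^N$, and such that $\varrho>d/2$ if $m=1$. Define
\[
 \varepsilon:=\zeta(\tau\kappa^r/\eta),\qquad \mu(\xi):=\ip\xi^m\big(1+\ip\xi^{2\sigma}/\kappa\big)^r,\qquad
 \delta_\kappa:=\begin{cases}\kappa^{-(\sigma-\varrho)/\sigma},&m=0,\\ \kappa^{-1},&m=1.\end{cases}
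\]
Note that $\kappa^{m/2}\delta_\kappa\to0$ as $\kappa\to\infty$. For a scalar function $b$, let $b^\sharp$ be the function with Fourier coefficients $|\hat b(\xi)|$. It has the same $H^\varrho$ and $\|\cdot\|_\kappa$ norms as $b$.

\begin{lemma}\label{lem:prod}
On $\Gamma_m$ the symbol of $Z$ satisfies
\begin{equation}\label{eq:Z}
 c\,\varepsilon\le Z(\xi)\le C\mu(\xi)\,\varepsilon .
\end{equation}
For $1\le k\le N-1$, $0\le l\le q$ and scalar functions $b_0,\dots,b_k$ with spectra in $\Gamma_m$,
\begin{align}
 \Big|\int_\Omega(Z^lb_0)\,b_1\cdots b_k\Big|&\le C\sum_{i=1}^k\int_\Omega b_0^\sharp\,(Z^lb_i^\sharp)\prod_{1\le j\le k,\ j\ne i}b_j^\sharp,\label{eq:Leib}\\
 \int_\Omega|b_0\cdots b_k|&\le C\prod_{i=0}^k\|b_i\|_{H^\varrho},\label{eq:P1}\\
 \int_\Omega|b_0\cdots b_k|&\le C\delta_\kappa\|b_0\|_\kappa\|b_1\|_\kappa\prod_{i=2}^k\|b_i\|_{H^\varrho}.\label{eq:P2}
\end{align}
\end{lemma}

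\begin{proof}
On $\Gamma_m$ the symbol $S$ is comparable to $\kappa^r\mu$, uniformly in $\kappa\ge1$, and $\mu\ge1$. The function $\zeta$ increases on $[0,\infty)$, and $\zeta(\lambda x)\le\lambda\zeta(x)$ for $\lambda\ge1$. This gives \eqref{eq:Z}.

If $\xi_0+\dots+\xi_k=0$ with $\xi_i\in\Gamma_m$, then $\mu(\xi_0)\le C\max_{i\ge1}\mu(\xi_i)$, and hence $Z(\xi_0)\le C\max_{i\ge1}Z(\xi_i)$. Expanding the integral in Fourier series gives \eqref{eq:Leib}.

H\"older's inequality and $H^\varrho\subset L^N$ give \eqref{eq:P1}. If $m=0$, then \eqref{eq:P2} follows from \eqref{eq:P1} and the inequality $\ip\xi^{2\varrho}\kappa^{1-\varrho/\sigma}\le\ip\xi^{2\sigma}+\kappa$. If $m=1$, use $\|b\|_{L^2}\le\kappa^{-1/2}\|b\|_\kappa$ for $b_0$ and $b_1$, and $H^\varrho\subset L^\infty$ for the other factors.
\end{proof}

We can now state the energy law in quantitative form.

\begin{theorem}\label{thm:filter}
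There is $\eta_0>0$, depending only on $q$ and $(\alpha_{ij})$, with the following property. Let $\chi$ be an admissible filter of index $q$ and let $0<\eta\le\eta_0$. For each model and each $E_0$ there is $\kappa_0$, independent of $\mathcal K$, such that for $\kappa\ge\kappa_0$, $E[u^0]\le E_0$ and arbitrary step sizes, the scheme \eqref{eq:scheme} satisfies
\begin{equation}\label{eq:dlaw}
 E[u^{n+1}]-E[u^n]\le-\frac\eta{16}\,\|Z^qG(u^n)\|^2\qquad\text{for all }n\ge0 .
\end{equation}
Moreover, every $u^n$ obeys the bound in \eqref{eq:R}, and $\|U_i-u^n\|\le C$ for all stages of \eqref{eq:scheme}.
\end{theorem}

The proof has two parts. Part A (Section~\ref{sec:A}) derives the one-step law from a local property of $G$. Part B (Section~\ref{sec:B}) deduces that property from the energy bound.

\subsection{Proof of Theorem \ref{thm:filter}: the energy defect of one step}\label{sec:A}

In this part, $E$ is any continuous polynomial on a real Hilbert space $V$, with gradient $G$. The operator $Z$ is self-adjoint and injective with $0\le Z\le I$, and $T$ satisfies the conclusions of Lemma~\ref{lem:T}.

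Fix $u\in V$ with $y:=G(u)\ne0$, and put $Y_l:=\|Z^ly\|>0$ for integers $l\ge0$. This sequence is non-increasing, and $Y_l^2\le Y_{l-1}Y_{l+1}$ by the Cauchy--Schwarz inequality. Consequently
\begin{equation}\label{eq:logconv}
 Y_jY_l\le Y_0Y_{j+l},\qquad\text{and}\qquad Y_j\le Y_0^{1-j/q}Y_q^{j/q}\quad\text{for }0\le j\le q .
\end{equation}
We compare vectors with $Z^jy$ by means of the norms
\[
 |b|_j:=\max_{0\le l\le q-j}\frac{\|Z^lb\|}{Y_{l+j}}\quad(0\le j\le q),\qquad|b|_j:=|b|_q\quad(j>q).
\]
Each of them is equivalent to $\|\cdot\|$, and $|y|_0=1$. From $Z\le I$ and \eqref{eq:T} we get, for all $j\ge0$,
\begin{equation}\label{eq:shift}
 |b|_j\le|b|_{j+1},\qquad\max\{|Tb|_{j+1},|T^*b|_{j+1}\}\le\theta|b|_j .
\end{equation}

Let $\mathcal B:=\{w\in V:|w-u|_0\le1\}$. We call $G$ \emph{tame at $u$} if, for all $w\in\mathcal B$, $k\ge1$ and $b_1,\dots,b_k\in V$,
\begin{align}
 \big\|G^{(k)}(w)[b_1,\dots,b_k]\big\|&\le2\,Y_0^{1-k}\prod_{i=1}^k\|b_i\|,\label{eq:T1}\\
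 \big|G^{(k)}(w)[b_1,\dots,b_k]\big|_{j_1+\dots+j_k}&\le2\prod_{i=1}^k|b_i|_{j_i}\qquad\text{whenever }j_1+\dots+j_k\le q .\label{eq:T2}
\end{align}
Then \eqref{eq:T2} holds for all $j_i\ge0$. Indeed, if their sum exceeds $q$, lower them until the sum equals $q$ and use \eqref{eq:shift}. Integrating \eqref{eq:T2} with $k=1$ along a segment gives
\begin{equation}\label{eq:G}
 |G(w)-y|_0\le2|w-u|_0,\qquad|G(w)|_0\le3\qquad\text{for }w\in\mathcal B .
\end{equation}

Energy errors of Runge--Kutta methods are naturally indexed by unrooted trees, cf.\ \cite{CFM}. Take a finite tree, orient each edge, and attach a point $w_\nu\in\mathcal B$ to each vertex $\nu$. Choose a root $o$. For a vertex $\nu\ne o$ with children $\nu_1,\dots,\nu_k$, where $k\ge0$, define recursively
\[
 b_\nu:=T_\nu\,G^{(k)}(w_\nu)[b_{\nu_1},\dots,b_{\nu_k}].
\]
Here $T_\nu=T$ if the edge between $\nu$ and its parent points to the parent, and $T_\nu=T^*$ otherwise. The associated \emph{tree term} is the number $E^{(k)}(w_o)[b_{o_1},\dots,b_{o_k}]$, where $o_1,\dots,o_k$ are the children of $o$.

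A tree term does not depend on the choice of the root. Indeed, the form
\[
 E^{(k+1)}(w)[b_1,\dots,b_k,b]=\ip{G^{(k)}(w)[b_1,\dots,b_k],b}
\]
is symmetric in its arguments, so moving the root across an edge only moves the operator on that edge to the other side of an inner product. This freedom gives the key estimate.

\begin{lemma}\label{lem:tree}
If $G$ is tame at $u$, every tree term with $e\ge2q$ edges has modulus at most $2(3\theta)^eY_q^2$.
\end{lemma}

\begin{proof}
For any choice of root, let $n_\nu$ be the number of vertices in the subtree formed by $\nu$ and its descendants. Induction from the leaves, using \eqref{eq:shift}, \eqref{eq:T2} and \eqref{eq:G}, gives
\begin{equation}\label{eq:branch}
 |b_\nu|_{n_\nu}\le(3\theta)^{n_\nu}\qquad\text{for }\nu\ne o .
\end{equation}
Now take the root at a centroid, that is, at a vertex whose branches have sizes $n_1,\dots,n_k\le(e+1)/2$. Every finite tree has such a vertex, and $n_1+\dots+n_k=e$.

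We claim that $\sum_i\min\{n_i,q\}\ge2q$. This is clear if no $n_i$ exceeds $q$. If, say, $n_1>q$, then the other sizes add up to $e-n_1\ge n_1-1\ge q$, and the claim follows again. Thus $k\ge2$, and there are integers $0\le j_i\le\min\{n_i,q\}$ with $\sum_ij_i=2q$.

By \eqref{eq:shift} and \eqref{eq:branch}, we have $\|b_{o_i}\|\le(3\theta)^{n_i}Y_{j_i}$. Applying \eqref{eq:T1} to $G^{(k-1)}$ and then \eqref{eq:logconv}, we bound the tree term by
\[
 2(3\theta)^e\,Y_0^{2-k}\prod_{i=1}^kY_{j_i}\le2(3\theta)^e\,Y_0^{2-k}\,Y_0^{k-2}Y_q^2 . \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:step}
There is $\eta_0>0$, depending only on $q$ and $(\alpha_{ij})$, such that the following holds for $\eta\le\eta_0$. If $G$ is tame at $u$, then the step \eqref{eq:scheme} from $u^n=u$ satisfies \eqref{eq:dlaw} and $\|U_i-u\|\le Y_0/4$.
\end{proposition}

\begin{proof}
Let $\alpha:=\max\{1,\max_i\sum_j|\alpha_{ij}|\}$ and assume $12\alpha\theta\le1$. For $0\le h\le1$, keeping $T$ fixed, define
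\[
 U_i(h)=u-h\sum_{j<i}\alpha_{ij}TG(U_j(h)),\qquad W'(h)=-TG(W(h)),\quad W(0)=u .
\]

(\emph{Stage bounds}) By \eqref{eq:shift} and \eqref{eq:G}, we have $|TG(w)|_0\le3\theta$ on $\mathcal B$. Induction on $i$ gives $|U_i(h)-u|_0\le1/4$. A continuity argument shows likewise that $W$ exists on $[0,1]$ and that $|W(h)-u|_0\le1/4$.

(\emph{Dissipation along $W$}) By \eqref{eq:G}, we have $|G(W(h))-y|_0\le1/2$, and so $\|Z^qG(W(h))\|\ge Y_q/2$. Hence \eqref{eq:T} yields
\begin{equation}\label{eq:flow}
 E[W(1)]-E[u]=-\int_0^1\ip{TG(W),G(W)}\,\mathrm dh\le-\frac\eta8Y_q^2 .
\end{equation}

(\emph{Energy defect}) Let $\Phi(h):=E[U_{s+1}(h)]-E[W(h)]$. The explicit method has order at least $2q-1$, so $\Phi(h)=O(h^{2q})$. Taylor's theorem gives $|\Phi(1)|\le\max_{[0,1]}|\Phi^{(2q)}|$. The stages satisfy
\[
 U_i'=-\sum_{j<i}\alpha_{ij}T\big[G(U_j)+hG'(U_j)U_j'\big].
\]
Therefore $U_i'$ is a finite linear combination of chains
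\[
 TG'(U_{j_1})\cdots TG'(U_{j_{k-1}})\,TG(U_{j_k}),\qquad k\ge1,
\]
whose coefficients are polynomials in $h$ determined by the tableau.

Consider a tree term whose points are stage values. By the product rule, its derivative in $h$ is a combination of the tree terms obtained by attaching such a chain to one vertex. Each of these has at least one more edge. For a tree term whose points all equal $W(h)$, differentiation attaches a single leaf. Starting from the tree with one vertex, we conclude that $\Phi^{(2q)}(h)$ is a finite combination of tree terms with at least $2q$ edges. On $[0,1]$, the sum of the moduli of the coefficients is bounded by a number $C_*$ that depends only on $q$ and $(\alpha_{ij})$.

Since $3\theta\le1$, Lemma~\ref{lem:tree} gives
\[
 |\Phi(1)|\le2C_*\big(6(q+1)\eta\big)^{2q}Y_q^2 .
\]
As $2q\ge2$, this is at most $\eta Y_q^2/16$ for $\eta\le\eta_0$, with $\eta_0$ depending only on $q$ and $(\alpha_{ij})$. Adding \eqref{eq:flow} proves \eqref{eq:dlaw}.
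\end{proof}

\subsection{Proof of Theorem \ref{thm:filter}: tameness and induction}\label{sec:B}

We return to the models (M1)--(M3).

\begin{lemma}\label{lem:tame}
There is $\kappa_1$, independent of $\tau$ and $\mathcal K$, such that for $\kappa\ge\kappa_1$ the gradient $G$ is tame at every $u$ that obeys the bound in \eqref{eq:R} and has $G(u)\ne0$.
\end{lemma}

\begin{proof}
Let $\Xi:=A\phi+\Pi f(\phi)$ and $0\le l\le q$. By \eqref{eq:P1}, we have $\|\Xi\|_{H^{-\sigma}}\le C$. With the formula for $G$ and \eqref{eq:Z}, this gives
\begin{equation}\label{eq:Y}
 Y_0\le C,\qquad\varepsilon^lY_0\le CY_l,\qquad\|L^{-1/2}Z^l\Xi\|_{L^2}\le Y_l .
\end{equation}

(\emph{Weighted regularity of the state}) We first show that
\begin{equation}\label{eq:reg}
 \|Z^l\phi\|_{H^\varrho}\le C\kappa^{m/2}\,Y_l/Y_0 .
\end{equation}
By duality, \eqref{eq:Leib} and \eqref{eq:P1},
\[
 \|Z^l\Pi(\phi-f(\phi))\|_{H^{-\varrho}}\le C\big(\varepsilon^l+\|Z^l\phi\|_{H^\varrho}\big).
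\]
The term $\varepsilon^l$ accounts for the constant $f(0)$. That constant contributes only if $m=0$, and then $Z(0)\le C\varepsilon$.

For $\Lambda\ge1$, split $\phi=\phi_<+\phi_>$ according to whether $\ip\xi\le\Lambda\kappa^{(1-m)/(2\sigma)}$ or not. On the low frequencies, $\mu$ is bounded by a constant depending on $\Lambda$ but not on $\kappa$. So \eqref{eq:Z} gives $\|Z^l\phi_<\|_{H^\varrho}\le C_\Lambda\varepsilon^l$. On the high frequencies we have $\ip\xi\ge\Lambda$ and $A(\xi)+\kappa\le C\kappa^m\ip\xi^{2\sigma}$. The identity $(I+A)\phi=\Xi+\Pi(\phi-f(\phi))$ and \eqref{eq:Y} therefore give
\[
 \|Z^l\phi_>\|_{H^\varrho}\le C\kappa^{m/2}Y_l+C\Lambda^{-2(\sigma-\varrho)}\big(\varepsilon^l+\|Z^l\phi\|_{H^\varrho}\big),
\]
with $C$ independent of $\Lambda$. Fix $\Lambda$ so that $C\Lambda^{-2(\sigma-\varrho)}\le1/2$. Then $\|Z^l\phi\|_{H^\varrho}\le C(\kappa^{m/2}Y_l+\varepsilon^l)$, and \eqref{eq:reg} follows from \eqref{eq:Y}.

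Let $w\in\mathcal B$ have first component $\psi$. Since $\|Z^l(w-u)\|\le Y_l$ and $Y_0\le C$, we obtain
\begin{equation}\label{eq:regw}
 \|\psi\|_{H^\varrho}\le C,\qquad\|Z^l\psi\|_{H^\varrho}\le C\kappa^{m/2}\,Y_l/Y_0 .
\end{equation}

(\emph{Derivatives of the gradient}) Write $G(w)=Kw+Q(w)$. In (M1) and (M2), $K=AL^{-1}$ and $Q(w)=L^{-1}\Pi f(\psi)$. In (M3), $K=\operatorname{diag}(AL^{-1},I)$ and $Q(w)=(L^{-1}\Pi f(\psi),0)$. The operator $K$ is a contraction that commutes with $Z$, so $|Kb|_j\le|b|_j$. It therefore suffices to prove \eqref{eq:T1} and \eqref{eq:T2} for $Q$, with the constant $1$ in place of $2$. Only $k\le N-1$ matters.

Denoting vectors and their first components by the same letters, we have
\[
 \ip{Z^lQ^{(k)}(w)[b_1,\dots,b_k],b_0}=\int_\Omega(Z^lb_0)\cdot f^{(k)}(\psi)[b_1,\dots,b_k].
\]
Each monomial on the right contains one component of each of $Z^lb_0,b_1,\dots,b_k$, and at most $N-1-k$ components of $\psi$. For $l=0$, the bounds \eqref{eq:P2} and \eqref{eq:regw} give
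\[
 \|Q^{(k)}(w)[b_1,\dots,b_k]\|\le C\delta_\kappa\prod_i\|b_i\| .
\]
Since $Y_0\le C$, this proves \eqref{eq:T1} for large $\kappa$.

For general $l$, use \eqref{eq:Leib} to move $Z^l$ onto one of $b_1,\dots,b_k$ or onto a factor $\psi$. Then \eqref{eq:P2} and \eqref{eq:regw} give
\[
 \|Z^lQ^{(k)}(w)[b_1,\dots,b_k]\|\le C\delta_\kappa\Big(\sum_i\|Z^lb_i\|\prod_{i'\ne i}\|b_{i'}\|+\kappa^{m/2}\frac{Y_l}{Y_0}\prod_i\|b_i\|\Big).
\]
Let $j=j_1+\dots+j_k$ and $l+j\le q$. Insert $\|Z^lb_i\|\le|b_i|_{j_i}Y_{l+j_i}$ and $\|b_i\|\le|b_i|_{j_i}Y_{j_i}$, and apply the first inequality of \eqref{eq:logconv} repeatedly. The right side is then at most
\[
 C\kappa^{m/2}\delta_\kappa\,Y_0^{k-1}\,Y_{l+j}\prod_i|b_i|_{j_i}.
\]
Since $Y_0\le C$ and $\kappa^{m/2}\delta_\kappa\to0$, this proves \eqref{eq:T2} for large $\kappa$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:filter}]
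Take $\eta_0$ from Proposition~\ref{prop:step}. Since $S\ge c\kappa^r$ on $\Gamma_m$, we can choose $\kappa_0\ge\kappa_1$ such that Lemma~\ref{lem:T} applies for all $\kappa\ge\kappa_0$. We prove $E[u^n]\le E_0$ by induction on $n$. It holds for $n=0$.

If it holds for $n$, then $u^n$ obeys the bound in \eqref{eq:R}. If $G(u^n)=0$, all stages equal $u^n$ and \eqref{eq:dlaw} is trivial. Otherwise, Lemma~\ref{lem:tame} and Proposition~\ref{prop:step} give \eqref{eq:dlaw} and $\|U_i-u^n\|\le Y_0/4\le C$, whatever the current step size is. In both cases $E[u^{n+1}]\le E_0$.
\end{proof}

\subsection{Convergence without a CFL condition}

In this subsection we take $\mathcal K=\Gamma_m$ and a constant step $\tau$. We fix $\eta$ and $\kappa$ as in Theorem~\ref{thm:filter}, and constants may now depend on them. For $\rho\in\mathbb R$, let $V_\rho$ be the space with norm $\|S^\rho\cdot\|$. Its components are Sobolev spaces.

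\begin{proposition}\label{prop:conv}
Let $E[u^0]\le E_0$ and $t_*>0$, and let $\chi(z)=1+O(z^p)$ with $1\le p\le2q-1$.
\begin{itemize}
\item[(a)] Every sequence $\tau\to0$ has a subsequence along which the piecewise linear interpolants of $(u^n)$ converge in $C([0,t_*];V_{-1})$ to a weak solution $u\in L^\infty(0,t_*;V)$ with $u(0)=u^0$ and $E[u(t)]\le E[u^0]$.
\item[(b)] In (M1) or (M3), let $\rho\ge0$ be such that the first component of $V_\rho$ has Sobolev index above $d/2$. If a solution with $u(0)=u^0$ lies in $C([0,t_*];V_{\rho+p+1})$, then $\|u^n-u(n\tau)\|_{V_\rho}\le C\tau^p$ for $n\tau\le t_*$ and all small $\tau$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By Theorem~\ref{thm:filter}, all $U_j$, and hence all $G(U_j)$, are bounded in $V$. Since $|\chi(\ii x)|\le2$, we get $\|U_i-u^n\|_{V_{-1}}\le C\tau$. The embedding $V\subset V_{-1}$ is compact, so the Arzel\`a--Ascoli theorem gives a limit $u$. At each time $t$, the stages of the corresponding step converge to $u(t)$ weakly in $V$, and their first components converge strongly in $H^\varrho$. By \eqref{eq:P1}, $G(U_j)$ converges weakly to $G(u(t))$. On each Fourier mode $\chi(\tau J/\eta)\to I$, and the weights $\alpha_{s+1,j}$ sum to one. By dominated convergence, $u$ satisfies the time-integrated form of \eqref{eq:abstract} on each mode. The energy inequality follows from weak lower semicontinuity of the quadratic part of $E$ and strong convergence in $L^N$.

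(b) (\emph{Stability}) The map $G$ is a continuous polynomial on $V_{\rho'}$ for every $\rho'\ge\rho$. The map $g$ is Lipschitz on bounded subsets of $V_\rho$; in (M3) this uses $\sigma\ge m$. Let $T_0:=\tau\chi(\tau J/\eta)J$, which is bounded uniformly in $\tau$, and let $\mathcal R$ be the stability polynomial of the explicit method. One step has the form
\[
 \Psi_\tau(u)=\mathcal R(-T_0)u+\tau\mathcal N_\tau(u),
\]
where $\mathcal N_\tau$ is Lipschitz on bounded subsets of $V_\rho$, uniformly for $\tau\le1$. The gradient of $\frac12\|\cdot\|^2$ is the identity, which is tame at every nonzero point. So Proposition~\ref{prop:step} with $D=0$ gives $\|\mathcal R(-T_0)\|\le1$. This operator commutes with $S$. Hence $\Psi_\tau$ has Lipschitz constant $1+C\tau$ on bounded subsets of $V_\rho$.

(\emph{Consistency}) With $\tilde\chi(z):=z\chi(z)$, we have $T=\eta\,\tilde\chi(\tau J/\eta)(I+J^{-1}D)$. The function $\tilde\chi$ and all its derivatives are bounded on the imaginary axis. Thus $\partial_\tau^kT$ maps $V_{\rho'+k}$ to $V_{\rho'}$, uniformly in $\tau$. For a step starting from $u(t)$, induction on $i$ shows that $\partial_\tau^kU_i$ is bounded in $V_{\rho+p+1-k}$ for $k\le p+1$. By \eqref{eq:abstract}, so is $\partial_t^ku$.

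At $\tau=0$, the derivatives of $T$ up to order $p$ are those of $\tau(J+D)$. By the order conditions of the explicit method, $\Psi_\tau(u(t))$ and $u(t+\tau)$ then have the same derivatives up to order $p$ at $\tau=0$. So the local error is $O(\tau^{p+1})$ in $V_\rho$. The discrete Gronwall lemma gives the error bound as long as the error is at most $1$, and for small $\tau$ this persists up to $t_*$ by induction.
\end{proof}

In the situation of (b) with $\gamma=0$, the total energy lost up to time $t_*$ is therefore $O(\tau^p)$.

\section{Admissible filters and the order barrier}\label{sec:filters}

By Lemma~\ref{lem:IERK} and Theorem~\ref{thm:filter}, it remains to find admissible filters that approximate $1$ to the required order.

\subsection{IERK methods of arbitrary order}

For $q\ge1$, define
\begin{equation}\label{eq:chiq}
 \chi_q(z):=1+\frac{(-1)^qz^{2q-1}}{(1+z)^q(1-z)^{q-1}} .
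\end{equation}
With $X(z):=-z^2/(1-z^2)$, we have $z\chi_q(z)=z(1-X^q)+X^q$ and $X(\ii x)=\zeta(x)^2$. Writing $\zeta=\zeta(x)$, it follows that
\[
 \re[\ii x\chi_q(\ii x)]=\zeta^{2q},\qquad|x\chi_q(\ii x)|\le\frac{q|x|}{1+x^2}+\zeta^{2q}\le(q+1)\zeta,\qquad|1-\chi_q(\ii x)|=\zeta^{2q-1}\le\zeta^q .
\]
The second bound also shows that $\chi_q$ vanishes at infinity. So $\chi_q$ is admissible of index $q$, and $\chi_q(z)=1+O(z^{2q-1})$. Explicit Runge--Kutta methods exist at every order. Choosing one of order $2q-1$ and taking $\eta=\eta_0$, we obtain an IERK method of order at least $2q-1$ that satisfies \eqref{eq:dlaw}.

For example, $\chi_1(z)=1/(1+z)$ with the Euler method gives a semi-implicit Euler scheme. Any third-order explicit method, combined with
\[
 \chi_2(z)=\frac{1+z-z^2}{(1+z)^2(1-z)},
\]
gives a third-order IERK method with three linear solves per evaluation of $f$.

\subsection{A second-order method with nonnegative diagonal}

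Let
\[
 \chi_+(z):=\frac{1+2z}{(1+z)^2}=1-\frac{z^2}{(1+z)^2}.
\]
Direct calculation gives $\re[\ii x\chi_+(\ii x)]=2\zeta^4$, $|x\chi_+(\ii x)|\le2\zeta$ and $|1-\chi_+(\ii x)|=\zeta^2$. So $\chi_+$ is admissible of index $2$, and it has no pole at $1$. Combined with a third-order explicit method, it gives a second-order IERK method with nonnegative diagonal that satisfies \eqref{eq:dlaw}.

In both constructions, $E[u^{n+1}]=E[u^n]$ forces $G(u^n)=0$, because $Z$ is injective. Then $u^n$ is a steady state by \eqref{eq:abstract}. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Theorem \ref{thm:barrier}}

An explicit exponential Runge--Kutta method \cite{HO} for \eqref{eq:split} has the form
\[
 U_i=u^n+\tau\sum_{j<i}a_{ij}(-\tau J)\big[g(U_j)-Ju^n\big]\quad(1\le i\le\bar s),\qquad u^{n+1}=U_{\bar s}.
\]
Its coefficients are real linear combinations of the usual functions $\varphi_k(c\,\cdot)$ with $c\ge0$. We use only that $a_{ij}(-z)$ is entire, real on the real axis, and bounded for $\re z\ge0$. The last step of the proof is a half-plane version of the boundary rigidity theorem of Burns and Krantz \cite{BK}, and we include its short argument.

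\begin{proof}
Suppose that the order is at least three.

(\emph{Reduction to one function}) For constant data $\phi$, all stages are constant, $J$ acts as $\ii\kappa$, and $g(U)=\ii\kappa U-\ii f(U)$. Put $z:=\ii\kappa\tau$ and $e_i:=U_i-\phi$. For an IERK method, the row-sum condition gives
\[
 (1+a_{ii}z)e_i=z\sum_{j<i}(\hat a_{ij}-a_{ij})e_j-\ii\tau\sum_{j<i}\hat a_{ij}f(U_j).
\]
For an exponential method, $e_i=\sum_{j<i}a_{ij}(-z)[ze_j-\ii\tau f(U_j)]$. Solving either triangular system yields
\begin{equation}\label{eq:tri}
 U_i=\phi-\ii\tau\sum_{j<i}\Theta_{ij}(z)f(U_j).
\end{equation}
The functions $\Theta_{ij}$ depend only on the method. They are holomorphic near the closed right half-plane, grow at most polynomially there, and are real on the real axis. For IERK methods, this is where $a_{ii}\ge0$ is used. Define
\[
 \omega(z):=z\sum_j\Theta_{\bar sj}(z).
\]
Formula \eqref{eq:tri} also holds for the linear problem with $f(U)=\lambda U$ and $\kappa=1$. There $U_{\bar s}/\phi$ is a polynomial in $\lambda$ with linear coefficient $-\omega(\ii\tau)$. For every real $\lambda$, its Taylor coefficients in $\tau$ agree with those of $e^{-\ii\lambda\tau}$ up to order three. Hence
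\begin{equation}\label{eq:om}
 \omega(z)=z+O(z^4).
\end{equation}

(\emph{Consequences of the energy law}) Now let $f(U)=|U|^2U$. By \eqref{eq:tri}, we have $U_{\bar s}=\phi\,\pi_\tau(|\phi|^2)$, where $\pi_\tau$ is a polynomial whose degree is bounded independently of $\tau$, and
\[
 \pi_\tau(0)=1,\qquad\pi_\tau'(0)=-\ii\tau\sum_j\Theta_{\bar sj}(\ii\kappa\tau).
\]
The energy of a constant state is a positive multiple of $|\phi|^4$. So the hypothesis says that $|\pi_\tau|\le1$ on $[0,\delta^2]$. It follows that $\re\pi_\tau'(0)\le0$. It also follows that $\pi_\tau'(0)$ is bounded uniformly in $\tau$, since all norms on polynomials of bounded degree are equivalent.

If $\kappa=0$, then \eqref{eq:om} gives $\pi_\tau'(0)=-\ii\tau$, which is unbounded. So $\kappa>0$ and $\pi_\tau'(0)=-\omega(\ii\kappa\tau)/\kappa$. By conjugation symmetry, $\omega$ is bounded and has nonnegative real part on the whole imaginary axis. By the Phragm\'en--Lindel\"of principle, both properties extend to the right half-plane. Since $\omega$ is not constant, $\re\omega>0$ for $\re z>0$.

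(\emph{Rigidity}) The function $H(z):=1/\omega(z)-1/z$ is holomorphic for $\re z>0$. By \eqref{eq:om}, it is also holomorphic near $0$, with $H(z)=O(z^2)$. We have $\re H\ge-\re(1/z)$, and the right side tends to zero at infinity and at every nonzero point of the imaginary axis. Together with $H(0)=0$, the minimum principle gives $\re H\ge0$ for $\re z>0$.

If $H\not\equiv0$, then $H(z)=cz^k(1+O(z))$ with $c\ne0$ and $k\ge2$. Its real part is then negative near $0$ on some ray in the right half-plane, which is impossible. Hence $H\equiv0$, that is, $\omega(z)\equiv z$. This contradicts the boundedness of $\omega$.
\end{proof}

\section{Conclusion}

Physical dissipation is not needed for an unconditional original energy law at high order. Theorem~\ref{thm:main} gives one IERK tableau for each order that works for all the models (M1)--(M3), with the standard linear stabilization and for large finite-energy data. Together with Theorem~\ref{thm:barrier}, it shows that two is exactly the highest order that IERK methods with nonnegative diagonal can reach with such a law for the cubic Schr\"odinger equation.

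The results have the following limits.
\begin{itemize}
\item[(a)] The methods dissipate the Hamiltonian slightly and do not conserve it. The thresholds $\eta_0$ and $\kappa_0$ are not optimized, and the error constants grow with $1/\eta$ and $\kappa$. We make no claim about practical efficiency.
\item[(b)] Lemma~\ref{lem:tame} uses periodic boundary conditions and a subcritical polynomial potential. Proposition~\ref{prop:step} does not use the boundary conditions or subcriticality, but we have not verified its hypothesis for domains with boundary or for critical nonlinearities.
\item[(c)] For (M2) we prove the energy law, the classical order and convergence of subsequences, but no error rate.
\item[(d)] The barrier is proved for the Schr\"odinger equation. We do not know whether methods with nonnegative diagonal can reach every order for the wave type models (M3) alone.
\end{itemize}

\end{document}
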